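\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Corep}{Corep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}

\title{Ore's theorem on finite quantum groups, and faithful representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{subfactor; Kac algebra; coideal subalgebra; distributive lattice; fusion category; finite group; representation}

\begin{document}

\begin{abstract}
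By a theorem of Ore, distributivity of the subgroup lattice characterizes the finite cyclic groups. Palcoux asked whether a cyclic subfactor of depth $2$ must come from a cyclic group. We prove this for all weakly group-theoretical Kac algebras, a class containing every known example, using distributivity alone. In fact, a non-cyclic weakly group-theoretical semisimple Hopf algebra always has a section given by a non-cyclic group of order $p^2$ or $pq$. For arbitrary Kac algebras we reduce the problem to maximal subfactors, where it stays open. Finally, we show for every finite group that Palcoux's combinatorial bound on the number of irreducible components of a faithful representation is an equality.
\end{abstract}

\maketitle

\section{Introduction}

The Jones index is multiplicative along intermediate subfactors, so the maximal subfactors behave like prime numbers. Looking for the corresponding natural numbers, Palcoux \cite{pa1} called an irreducible finite index subfactor \emph{cyclic} when its intermediate subfactors are normal, in the sense of Teruya \cite{te}, and form a distributive lattice. The name comes from the following result.

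\begin{theorem}[Ore \cite{or}]\label{ore}
The subgroup lattice of a finite group is distributive precisely when the group is cyclic.
\end{theorem}

One half of this theorem is now known for all subfactors: a distributive irreducible subfactor planar algebra has a minimal $2$-box projection generating the identity biprojection \cite{pa1,pa3}. The identification with a cyclic group cannot hold at arbitrary depth, since the Haagerup subfactor is cyclic. Its natural setting is depth $2$, where the subfactor is a crossed product by a finite dimensional Kac algebra, that is, by a finite quantum group.

\begin{question}[{\cite[Problem 4.12]{pa1}}]\label{quest}
Does every cyclic subfactor of depth $2$ come from a cyclic group?
\end{question}

A fusion ring of dimension $210$ was proposed in \cite{pa1} as a source of a counterexample; it was later shown to have no unitary categorification \cite{lpw}. The lattices of several families of Kac algebras were studied by David and Thi\'ery \cite{dt}.

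Let $H$ be a semisimple Hopf algebra over $\C$, and let $\cL(H)$ be its lattice of left coideal subalgebras. For a Kac algebra, this is the intermediate subfactor lattice. We call $H$ \emph{cyclic} if $H\simeq\C[\Z/n]$ for some $n\ge1$. A \emph{section} of $H$ is obtained by repeatedly passing to Hopf subalgebras and Hopf quotients. We say that $H$ is \emph{weakly group-theoretical} if $\Rep(H)$ is Morita equivalent to a nilpotent fusion category \cite{eno}. No semisimple Hopf algebra is known to fail this condition.

\begin{theorem}\label{main}
A weakly group-theoretical semisimple Hopf algebra is either cyclic, or has a section isomorphic to $\C\Gamma$ or to its dual, where $\Gamma$ is $(\Z/p)^2$ or a non-abelian group of order $pq$, with $p,q$ prime.
\end{theorem}

Write $M_k$ for the lattice of height two with $k$ atoms.

\begin{theorem}\label{qore}
For a weakly group-theoretical semisimple Hopf algebra $H$, the following are equivalent:
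\begin{itemize}
\item[(1)] $H$ is cyclic;
\item[(2)] $\cL(H)$ is distributive;
\item[(3)] no interval of $\cL(H)$ is isomorphic to $M_{p+1}$ with $p$ prime;
\item[(4)] distinct elements of $\cL(H)$ have distinct dimensions.
\end{itemize}
\end{theorem}

So the answer to Question \ref{quest} is positive in this class, and normality is superfluous. The closest earlier result is the description of the weakly group-theoretical fusion categories without proper nontrivial fusion subcategories \cite[Proposition 9.11]{eno}. The main external input of our proof is Natale's theorem on cores \cite{na2}.

\emph{We do not settle Question \ref{quest} in general.} A counterexample would have to be a weakly integral example that is not weakly group-theoretical, and the existence of these is the subject of \cite[Question 2]{eno}. Without any hypothesis, we prove the following reduction.

\begin{theorem}\label{reduc}
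Question \ref{quest} has a positive answer if and only if every maximal irreducible subfactor of depth $2$ and finite index $>1$ has prime index.
\end{theorem}

The second theme of \cite{pa1} is a link between subgroup lattices and representations. For a finite group $G\neq1$, let $r(G)$ be the least number of irreducible components of a faithful complex representation. An upper bound for $r(G)$ by lengths of chains of subgroups was proposed in \cite[Conjecture 6.16 and Remark 6.17]{pa1} and obtained in \cite{pa2}. We show that the bound is always attained.

\begin{theorem}\label{bridge}
For every finite group $G\neq1$, the number $r(G)$ is the least length $\ell$ of a chain of subgroups
$$G=G_0>G_1>\dots>G_\ell$$
in which $G_\ell$ is core-free in $G$ and every interval $[G_j,G_{j-1}]$ is bottom boolean.
\end{theorem}

The case $\ell=1$ answers \cite[Problem 6.15]{pa1} positively. The use of the socle in the proof goes back to Gasch\"utz's criterion for a faithful irreducible representation \cite{ga}.

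\tableofcontents

\section{Ore's theorem on finite groups}

\subsection{Basics in lattice theory}
The \emph{bottom interval} of a finite lattice runs from its minimum to the join of its atoms. The lattice is \emph{bottom boolean} if this interval is a lattice of all subsets of a finite set. Intervals and reversals of distributive lattices are distributive, and $M_k$ is not distributive for $k\ge3$. A subgroup of $G$ is \emph{core-free} if it contains no nontrivial normal subgroup of $G$.

We use the following form of Dedekind's law. If $S\trianglelefteq G$ and $K\le G$, then $X\mapsto X\cap S$ is an isomorphism from $[K,KS]$ onto the lattice of $K$-invariant subgroups between $K\cap S$ and $S$. Its inverse is $Y\mapsto KY$.

\subsection{Two lemmas on cyclic groups}

\begin{lemma}\label{mm}
Let $\Gamma$ be a non-cyclic finite group whose proper subgroups and proper quotients are cyclic. Then $\Gamma$ is $(\Z/p)^2$, or is non-abelian of order $pq$ with $q<p$. In both cases its subgroup lattice is $M_{p+1}$, and two of the atoms have the same order.
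\end{lemma}

\begin{proof}
A non-cyclic abelian group has a quotient $(\Z/p)^2$. If $\Gamma$ is non-abelian, then $\Gamma/Z(\Gamma)$ is not cyclic, so $Z(\Gamma)=1$. By Miller and Moreno \cite{mm}, a non-abelian group with cyclic proper subgroups is $Q_8$ or $\Z/p\rtimes\Z/q^k$, with an action of order $q$. The center is trivial only in the second case with $k=1$. The last assertion is immediate.
\end{proof}

\begin{lemma}\label{bicyclic}
Let $G=K_1K_2$ with $K_1,K_2$ finite cyclic subgroups. Either $G=K_1=K_2$, or some nontrivial linear character of $G$ is trivial on $K_1$ or on $K_2$.
\end{lemma}

\begin{proof}
The subgroup $C=K_1\cap K_2$ is central, and $\bar G=G/C$ has order $|K_1/C|\,|K_2/C|$. Assume $\bar G\neq1$, and let $p$ be the smallest prime dividing its order. A product of two cyclic groups is supersolvable \cite{hu}, so $\bar G$ has a normal $p$-complement. Let $P$ be the corresponding quotient, whose order is the $p$-part of $|\bar G|$.

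If both $K_i$ mapped onto $P$, then $|P|^2$ would divide $|\bar G|$, which is absurd. So the image of some $K_i$ lies in a normal subgroup of index $p$ of $P$. This gives the character.
\end{proof}

\section{Kac algebras and coideal subalgebras}

All Hopf algebras below are semisimple over $\C$. They are then finite dimensional and cosemisimple.

\subsection{The lattice of coideal subalgebras}
A left coideal subalgebra of $H$ is a unital subalgebra $B$ with $\Delta(B)\subseteq H\otimes B$. For $H=\C\Gamma$ these are the spans of the subgroups. By Skryabin \cite[Theorem 6.1 and Corollary 6.5]{sk}, there is an order-reversing bijection $\cL(H)\to\cL(H^*)$ taking dimension $d$ to dimension $\dim(H)/d$. Here left and right coideals are exchanged by the antipode when needed.

\begin{lemma}\label{interval}
If $H'$ is a section of $H$, then $\cL(H')$ is isomorphic to an interval of $\cL(H)$, by a map multiplying all dimensions by the same constant.
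\end{lemma}

\begin{proof}
For a Hopf subalgebra, $\cL(H')$ is the interval $[\C,H']$. For a quotient, $H'^*$ is a Hopf subalgebra of $H^*$, and we apply the duality above twice.
\end{proof}

For a Kac algebra $H$ acting outerly, the intermediate subfactors of the crossed product correspond to the left coideal $\star$-subalgebras \cite[Theorem 4.4]{ilp}. The $\star$-condition is automatic. This fact is known, and we include a proof.

\begin{lemma}\label{star}
In a finite dimensional Kac algebra, every $B\in\cL(H)$ is stable under $\star$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the Haar trace, and let $(b_i)$ be an orthonormal basis of $B$ in $L^2(H,\varphi)$. Write $\Delta(b_i)=\sum_ju_{ij}\otimes b_j$. Applying $\mathrm{id}\otimes\varphi$ to $\Delta(b_i^\star b_k)$ gives $\sum_ju_{ij}^\star u_{kj}=\delta_{ik}$. By finite dimension the matrix $(u_{ij}^\star)$ is unitary, so $\sum_iu_{ij}u_{il}^\star=\delta_{jl}$. Hence $z=\sum_ib_ib_i^\star$ satisfies $\Delta(z)=1\otimes z$, and so $z=\dim(B)1$.

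Let $e$ be the orthogonal projection onto $B$, and let $H$ act by left multiplication. For $x\in H$, the Hilbert--Schmidt norm satisfies
$$\|xe\|_2^2=\varphi(x^\star xz)=\dim(B)\varphi(x^\star x)=\|x^\star e\|_2^2.$$
For $b\in B$ we have $be=ebe$, so
$$\|eb^\star e\|_2=\|ebe\|_2=\|be\|_2=\|b^\star e\|_2.$$
Thus $b^\star B\subseteq B$, and $b^\star\in B$.
\end{proof}

\subsection{Basics on the Drinfeld center}\label{center}
Let $n=\dim H$, and let $\cZ$ be the category of Yetter--Drinfeld modules over $H$. It is an integral modular category of dimension $n^2$. It has two forgetful functors
$$F_1:\cZ\to\Rep(H),\qquad F_2:\cZ\to\Corep(H),$$
each identifying $\cZ$ with the center of its target, up to reversal of the braiding. Let $L_i$ be the image of the unit under the right adjoint of $F_i$. Then $L_1$ is $H$, with the adjoint action and the regular coaction, so
\begin{equation}\label{transverse}
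\Hom_\cZ(L_1,L_2)\simeq\Hom(F_2(L_1),1)\simeq\C.
\end{equation}

For a fusion subcategory $\mathcal D\subseteq\cZ$, let $\mathcal D'$ be its centralizer, and let $L_i\cap\mathcal D$ be the largest subobject of $L_i$ lying in $\mathcal D$. An algebra is \emph{\'etale} if it is commutative and separable, and \emph{connected} if it contains the unit object exactly once. A braided fusion category is \emph{Tannakian} if it is equivalent to $\Rep(G)$ with the usual symmetry, or equivalently if it has a braided tensor functor to $\mathrm{Vec}$. We use four published facts.

\begin{itemize}
\item[(A)] Weak group-theoreticity passes to fusion subcategories, Morita equivalent categories and centers \cite[Proposition 4.1]{eno}. Hence it passes from $H$ to $H^*$, to the sections of $H$, and to $\cZ$.
\item[(B)] The object $A_i=L_i\cap\mathcal D$ is a connected \'etale algebra. The fusion subcategory generated by $F_i(\mathcal D)$ is tensor equivalent to the category of $A_i$-modules in $\mathcal D$ \cite[Lemma 3.5]{dmno}.
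\item[(C)] Let $\cE=\Rep(G)$ be a maximal Tannakian subcategory of an integral weakly group-theoretical braided fusion category. Then the \emph{core} $\cE'_G$, which is the braided category of $\Fun(G)$-modules in $\cE'$, is pointed \cite[Theorem 1.1]{na2}.
\item[(D)] Let $s$ be the unnormalized $S$-matrix of $\cZ$, and put $m_X=\dim\Hom(X,L_1)$ for $X$ simple. Then $\sum_Xm_Xs_{XY}=n\,m_Y$ \cite[Theorem 3.4]{kr}. Moreover, the sum $\sum_{Y\in\mathcal D}\dim(Y)s_{XY}$ over simple objects equals $\dim(X)\dim(\mathcal D)$ if $X\in\mathcal D'$, and vanishes otherwise \cite[Section 2]{mu}.
\end{itemize}

Computing $\sum_X\sum_{Y\in\mathcal D}m_X\dim(Y)s_{XY}$ in two ways with (D), we get
\begin{equation}\label{dim}
\dim(\mathcal D)\,\dim(L_1\cap\mathcal D')=n\,\dim(L_1\cap\mathcal D).
\end{equation}

\section{Ore's theorem on Kac algebras}

\subsection{The minimal non-cyclic Hopf algebras}

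\begin{definition}
A Hopf algebra is \emph{minimal non-cyclic} if it is not cyclic, but all its proper Hopf subalgebras and proper Hopf quotients are cyclic.
\end{definition}

This notion is stable under duality and under reversal of the product or coproduct. Every non-cyclic Hopf algebra has a minimal non-cyclic section.

\begin{lemma}\label{central}
If a minimal non-cyclic $H$ has a central group-like element $g\neq1$, then $H$ is commutative.
\end{lemma}

\begin{proof}
Let $B=\C\langle g\rangle$. The quotient $H/HB^+$ is proper, so it is $\C[\Z/m]$ for some $m$. By Schneider's normal basis theorem \cite{sc}, $H$ is a crossed product of $B$ by $\Z/m$. It is therefore generated by the central subalgebra $B$ and one further element.
\end{proof}

\begin{lemma}\label{twist}
Let $H$ be minimal non-cyclic. If $\Rep(H)$ is tensor equivalent to $\Rep(K)$ for a finite group $K$, then $H$ is cocommutative.
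\end{lemma}

\begin{proof}
We use the classification of fiber functors on $\Rep(K)$ \cite{mo,eg}. It gives $H\simeq(\C K)^J$ for a twist $J\in\C A\otimes\C A$. Here $A\le K$ is a subgroup with a $2$-cocycle $\psi$ whose twisted group algebra $\C_\psi A$ is simple. If $A=1$ or $K$ is abelian, then $H$ is cocommutative. Assume neither holds.

A twisted group algebra of a cyclic group is commutative, so $A$ is not cyclic. The Hopf subalgebra $(\C A)^J$ has representation category $\Rep(A)$, so it is not cyclic either. By minimality, $A=K$. In particular $K$ is solvable, by Howlett and Isaacs \cite{hi}.

For $1\neq V\trianglelefteq K$, the subcategory $\Rep(K/V)$ corresponds to a proper quotient of $H$, so $K/V$ is cyclic. Since $K$ is non-abelian, it follows that $Z(K)=1$. Take $V$ minimal normal, hence abelian, and write $K=V\langle c\rangle$. Then $c\neq1$ and $C_V(c)\le Z(K)=1$, so $C_K(c)=\langle c\rangle$.

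Let $(u_k)$ be the standard basis of $\C_\psi K$. Then $u_c$ commutes with $u_k$ for every $k\in C_K(c)$. Hence $\sum_{k\in K}u_ku_cu_k^{-1}$ is a central element in which $u_c$ has nonzero coefficient. This contradicts the simplicity of $\C_\psi K$.
\end{proof}

\subsection{The group behind a Hopf algebra}
Let $H$ be any semisimple Hopf algebra, and let $\cE=\Rep(G)$ be a Tannakian subcategory of $\cZ$. A connected \'etale algebra in $\Rep(G)$ is the algebra of functions on a transitive $G$-set. So by (B),
$$L_i\cap\cE\simeq\Fun(G/K_i)$$
for some subgroups $K_1,K_2\le G$.

\begin{proposition}\label{factor}
With these notations:
\begin{itemize}
\item[(1)] $G=K_1K_2$.
\item[(2)] $H$ has a Hopf quotient $Q$ with $\Rep(Q)\simeq\Rep(K_1)$, and a Hopf subalgebra $B$ with $\Corep(B)\simeq\Rep(K_2)$.
\item[(3)] If a nontrivial linear character of $G$ is trivial on $K_1$ (resp.\ $K_2$), then $H$ (resp.\ $H^*$) has a nontrivial central group-like element.
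\end{itemize}
\end{proposition}

\begin{proof}
(1) The dimension of $\Hom_G(\Fun(G/K_1),\Fun(G/K_2))$ is the number of $(K_1,K_2)$-double cosets. By \eqref{transverse}, it is at most $1$.

(2) The category of $\Fun(G/K_i)$-modules in $\Rep(G)$ is $\Rep(K_i)$. By (B), it is a fusion subcategory of $\Rep(H)$ for $i=1$, and of $\Corep(H)$ for $i=2$. Such subcategories correspond to Hopf quotients and Hopf subalgebras, respectively.

(3) The character is a nontrivial one-dimensional object $Y$ of $\cZ$. It is given by an algebra map $\chi:H\to\C$ and a group-like $g\in H$, and the Yetter--Drinfeld condition reads
$$\chi(h)g=\chi(h_{(2)})\,h_{(1)}gS(h_{(3)}),\qquad h\in H.$$
If the character is trivial on $K_i$, then $Y\subseteq L_i$, so $F_i(Y)\simeq1$ by adjunction. For $i=1$ this means $\chi=\varepsilon$; then $g\neq1$, and the condition says that $g$ is central in $H$. For $i=2$ it means $g=1$; then $\chi\neq\varepsilon$, and the condition says that $\chi$ is central in $H^*$.
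\end{proof}

The next statement is the only place where the main hypothesis is used.

\begin{proposition}\label{core}
Assume that $H$ is weakly group-theoretical and that $\cE$ is a maximal Tannakian subcategory. If $K_1=G$, then $\dim H=|G|$.
\end{proposition}

\begin{proof}
By assumption, $L_1\cap\cE=1$. Let $L=L_1\cap\cE'$, which is \'etale by (B). Let $\Phi:\cE'\to\cE'_G$ be the braided tensor functor $X\mapsto\Fun(G)\otimes X$. Then $\Phi(L)$ is \'etale. It is connected, because
$$\dim\Hom(1,\Phi(L))=\dim\Hom(\Fun(G),L)=\dim(L_1\cap\cE)=1.$$

By (A) and (C), the category $\cE'_G$ is pointed. A connected separable algebra in a pointed category is a twisted group algebra of a subgroup $U$ of the invertible objects \cite{os}. Since $\Phi(L)$ is commutative, the self-braiding of each element of $U$ is trivial. Pointed braided categories are classified by their quadratic forms, so $U$ spans a Tannakian subcategory $\mathcal U$.

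Let $\mathcal D=\{X\in\cE' : \Phi(X)\in\mathcal U\}$. This fusion subcategory contains $\cE$ and $L$. It has a braided tensor functor $\mathcal D\to\mathcal U\to\mathrm{Vec}$, so it is Tannakian. By maximality, $\mathcal D=\cE$. Hence $L=L_1\cap\cE=1$, and \eqref{dim} applied to $\cE$ gives $|G|=\dim H$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{minimal}
A minimal non-cyclic weakly group-theoretical Hopf algebra is commutative or cocommutative.
\end{theorem}

\begin{proof}
Choose a maximal Tannakian subcategory $\cE=\Rep(G)$ of $\cZ$, possibly trivial. Take $K_1,K_2,Q,B$ as in Proposition \ref{factor}. If $Q=H$, apply Lemma \ref{twist} to $H$. If $B=H$, apply it to $H^*$, with the product reversed if necessary.

Otherwise $Q$ and $B$ are cyclic, so $K_1$ and $K_2$ are cyclic groups. We cannot have $K_1=G$: Proposition \ref{core} would give $\dim H=|K_1|=\dim Q$. As $G=K_1K_2$, Lemma \ref{bicyclic} provides a nontrivial linear character of $G$ which is trivial on $K_1$ or on $K_2$. By Proposition \ref{factor}(3) and Lemma \ref{central}, $H$ or $H^*$ is commutative.
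\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $H$ is not cyclic, and take a minimal non-cyclic section. By (A) and Theorem \ref{minimal}, it is $\C\Gamma$ or its dual. The proper subgroups and proper quotients of $\Gamma$ are cyclic, so Lemma \ref{mm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qore}]
The lattice $\cL(\C[\Z/n])$ is the divisor lattice of $n$, so (1) implies (2), (3) and (4). Suppose $H$ is not cyclic. By Theorem \ref{main} and Lemmas \ref{mm} and \ref{interval}, $\cL(H)$ has an interval $M_{p+1}$ with two atoms of equal dimension. Then (2), (3) and (4) all fail.
\end{proof}

\begin{remark}
The Hopf subalgebras alone would not suffice in Theorem \ref{qore}: those of $\Fun(S_3)$ form a chain. Note also that the proof depends on the classification of finite simple groups, through \cite{hi}.
\end{remark}

\section{Extension to arbitrary Kac algebras}

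In this section, weak group-theoreticity is not assumed.

\begin{proposition}\label{normal}
A minimal non-cyclic Hopf algebra $H$ with a normal Hopf subalgebra $B\neq\C,H$ is commutative or cocommutative.
\end{proposition}

\begin{proof}
Both $B$ and $H/HB^+$ are cyclic, so $H$ is an extension of a group algebra by a dual group algebra. Such an extension is group-theoretical \cite[Theorem 1.3]{na1}, and Theorem \ref{minimal} applies.
\end{proof}

Let $H$ be a Kac algebra and $B\in\cL(H)$. The biprojection of $B$ is central if and only if $B$ is a sum of isotypic components of the regular corepresentation, which means that $B$ is a Hopf subalgebra. Dually, its Fourier transform is central if and only if $H/HB^+$ is a Hopf quotient. So the normal intermediate subfactors correspond to the normal Hopf subalgebras; compare \cite{te}.

\begin{theorem}\label{dedekind}
Let $H$ be a Kac algebra whose subfactor is cyclic. Either $H$ is a cyclic group algebra, or it has a section $H'$ of composite dimension with $\cL(H')=\{\C,H'\}$.
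\end{theorem}

\begin{proof}
By Lemma \ref{star} and the discussion above, $\cL(H)$ is distributive and consists of normal Hopf subalgebras. This property passes to Hopf subalgebras. It passes to $H^*$ by duality, since $(H/HB^+)^*$ is a normal Hopf subalgebra whenever $B$ is. Hence it passes to all sections.

If $H$ is not cyclic, take a minimal non-cyclic section $H'$. By Theorem \ref{ore}, it is neither commutative nor cocommutative. By Proposition \ref{normal}, $\cL(H')=\{\C,H'\}$. Its dimension is composite, since a Hopf algebra of prime dimension is cyclic \cite{zh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduc}]
Sections of Kac algebras are Kac algebras, by Lemma \ref{star} and duality. So Theorem \ref{dedekind} turns a counterexample to Question \ref{quest} into a maximal depth $2$ subfactor of composite index. Conversely, such a subfactor is cyclic. It cannot come from a cyclic group, because a cyclic group of composite order has a proper nontrivial subgroup.
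\end{proof}

\section{Applications}

\subsection{The lattices at depth $2$}

\begin{corollary}
Let $N\subseteq M$ be an irreducible depth $2$ subfactor with a distributive intermediate subfactor lattice. If its index is $p^aq^b$, or a product of three distinct primes, then it is a cyclic group subfactor.
\end{corollary}

\begin{proof}
Integral fusion categories of these dimensions are weakly group-theoretical \cite[Theorems 1.6 and 9.2]{eno}. Apply Lemma \ref{star} and Theorem \ref{qore}.
\end{proof}

Xu realized every $M_{2k}$ by a finite depth subfactor \cite{xu}. The next result shows how much more rigid our setting is.

\begin{corollary}
Let $H$ be weakly group-theoretical.
\begin{itemize}
\item[(1)] If $\cL(H)$ has no sublattice $M_3$, then it is a product of chains. In particular, it is never the pentagon.
\item[(2)] If $\cL(H)\simeq M_k$ with $k\ge3$, then $k-1$ is prime, and $H$ or $H^*$ is the algebra of a group as in Lemma \ref{mm}.
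\end{itemize}
\end{corollary}

\begin{proof}
In (1), $H$ is cyclic by Theorem \ref{qore}. In (2), $H$ is not cyclic, and the section given by Theorem \ref{main} corresponds to an interval of height two. This interval is all of $\cL(H)$, so the section has dimension $\dim H$ by Lemma \ref{interval}.
\end{proof}

\subsection{Back to finite groups}
We now prove Theorem \ref{bridge}. For a subspace $X$ of a representation of $G$, write $G_{(X)}$ for its pointwise stabilizer. The upper bound rests on Palcoux's dual form of Ore's theorem.

\begin{theorem}[\cite{pa2}]\label{dual}
If an interval $[K,G]$ of finite groups is distributive, then $G_{(V^K)}=K$ for some irreducible complex representation $V$ of $G$.
\end{theorem}

The following consequence is also due to Palcoux; we recall the argument.

\begin{lemma}\label{upper}
Every chain as in Theorem \ref{bridge} has length $\ell\ge r(G)$.
\end{lemma}

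\begin{proof}
First, Theorem \ref{dual} extends to a bottom boolean interval $[K,X]$. Let $[K,Y]$ be its bottom interval, and take an irreducible $W$ of $Y$ with $Y_{(W^K)}=K$. Choose an irreducible $V$ of $X$ containing $W$. Every atom lies in $Y$, so no atom fixes $V^K$ pointwise. Hence $X_{(V^K)}=K$.

Now take such a representation $W_j$ of $G_{j-1}$ for each interval $[G_j,G_{j-1}]$. Choose an irreducible $V_j$ of $G$ containing $W_j$, and put $N=\bigcap_j\ker V_j$. If $N\le G_{j-1}$, then $N$ fixes $W_j$ pointwise, so $N\le G_j$. By induction $N\le G_\ell$, and therefore $N=1$.
\end{proof}

For the converse, write the socle of $G$ as
$$S=A\times N_1\times\dots\times N_t.$$
Here the $N_i$ are the non-abelian minimal normal subgroups of $G$, and $A$ is the product of the abelian ones. The exponent of $A$ is square-free. Let $R_i$ be the normalizer in $N_i$ of a nontrivial Sylow subgroup of $N_i$, and let $R=\prod_iR_i$. Then $R_i\neq N_i$. By the Frattini argument, every subgroup of $N_i$ containing $R_i$ is self-normalizing in $N_i$.

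\begin{lemma}\label{split}
If $R\le Y\le S$, then $Y=(Y\cap A)\times\prod_i(Y\cap N_i)$.
\end{lemma}

\begin{proof}
The projection of $Y$ to $N_i$ normalizes $Y\cap N_i$, which is self-normalizing. So each $N_i$-component of an element of $Y$ lies in $Y$, and then so does its $A$-component.
\end{proof}

\begin{lemma}\label{first}
Let $W\le A$ with $A/W$ cyclic. There is a subgroup $K\le G$ such that $K\cap A=W$, no $N_i$ is contained in $K$, and $[K,G]$ is bottom boolean.
\end{lemma}

\begin{proof}
Consider the subgroups containing $R$, meeting $A$ in $W$, and containing no $N_i$. The subgroup $W\times R$ is one of them. Let $K$ be a maximal one.

By Dedekind's law and Lemma \ref{split}, $[K,KS]$ is the lattice of $K$-invariant subgroups $U\times\prod_iY_i$ with
$$W\le U\le A,\qquad K\cap N_i\le Y_i\le N_i.$$
The group $K$ normalizes $W=K\cap A$, and $A/W$ is cyclic of square-free order. So every such $U$ is $K$-invariant, and these $U$ form a boolean lattice.

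Suppose $Y_i$ is $K$-invariant and $Y_i\neq N_i$. Then
$$KY_i\cap S=W\times Y_i\times\prod_{j\neq i}(K\cap N_j),$$
so $KY_i$ belongs to our family. By maximality, $Y_i=K\cap N_i$. Each $N_i$ therefore contributes a two-element chain, and $[K,KS]$ is boolean.

Finally, let $X>K$. Then $X$ is outside the family, so $X\cap S>K\cap S$, and $K<K(X\cap S)\le X$. Hence every atom of $[K,G]$ lies in $[K,KS]$, which is thus the bottom interval.
\end{proof}

\begin{lemma}\label{next}
Let $X\le G$, and let $W\le X\cap A$ with $(X\cap A)/W$ cyclic. There is a subgroup $K\le X$ such that $K\cap A=W$ and $[K,X]$ is bottom boolean.
\end{lemma}

\begin{proof}
Take $K$ maximal among the subgroups of $X$ meeting $A$ in $W$, and put $A'=X\cap A$. The quotient $A'/W$ is cyclic of square-free order, so $[K,KA']$ is boolean by Dedekind's law. If $K<Y\le X$, then $Y\cap A'>W$ by maximality, and $K<K(Y\cap A')\le Y$. So $[K,KA']$ is the bottom interval of $[K,X]$.
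\end{proof}

\begin{proof}[Proof of Theorem \ref{bridge}]
Let $V_1\oplus\dots\oplus V_r$ be faithful, with each $V_j$ irreducible and $r=r(G)$. Choose a linear character $\chi_j$ of $A$ occurring in $V_j$. Put
$$W_0=A,\qquad W_j=W_{j-1}\cap\ker\chi_j.$$
Each quotient $W_{j-1}/W_j$ is cyclic. A normal subgroup of $G$ contained in $W_r$ fixes a nonzero vector of each $V_j$, so it acts trivially on each $V_j$ by irreducibility. Thus $W_r$ is core-free in $G$.

Apply Lemma \ref{first} to $W_1$, and then Lemma \ref{next} to $W_2,\dots,W_r$ in turn. We get
$$G=G_0\ge G_1\ge\dots\ge G_r$$
with $G_j\cap A=W_j$ and all steps bottom boolean. The subgroup $G_r$ contains no $N_i$, because $G_r\le G_1$. It contains no abelian minimal normal subgroup of $G$, because $G_r\cap A=W_r$. So it is core-free.

Deleting repetitions gives a chain of length at most $r$. Lemma \ref{upper} gives the opposite inequality.
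\end{proof}

\begin{corollary}
A finite group has a faithful irreducible complex representation if and only if it has a core-free subgroup above which the subgroup lattice is bottom boolean.
\end{corollary}

\begin{remark}
The abstract subgroup lattice does not determine $r(G)$, so some information on normality is necessary in Theorem \ref{bridge}. The groups $S_3$ and $(\Z/3)^2$ both have lattice $M_4$, whereas $r(S_3)=1$ and $r((\Z/3)^2)=2$.
\end{remark}

\end{document}
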